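\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sacs}{\textsc{Saving A Critical Set}}
\newcommand{\SACS}{\textup{\textsc{SACS}}}
\newcommand{\Solve}{\textup{\textsc{Solve}}}
\newcommand{\NO}{\textup{\textsc{No}}}

\title{Saving Critical Nodes with Firefighters is FPT:\\ A Short Proof from Menger's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fire spreads from a source vertex of a graph, and in each round one vertex that is not yet burning can be protected. Choudhari, Dasgupta, Misra and Ramanujan proved that deciding whether $k$ firefighters can keep the fire away from a given critical set is fixed-parameter tractable. Their algorithm recurses over tight separator sequences and takes time $k^{O(k^3)}nm^2$ on a graph with $n$ vertices and $m$ edges.

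We give a short proof of this theorem whose only outside ingredient is Menger's theorem. One breadth-first search and one flow computation either complete a partial solution or produce fewer than $k^2$ vertices, one of which belongs to any completion. Branching on these vertices solves the problem in time $O(k^{2k+1}(n+m))$. The proof applies equally to directed graphs.
\end{abstract}

\section{Introduction}

Hartnell's Firefighting game~\cite{Hartnell} models the containment of a contagion in a network when the means of defence become available only gradually. It is played on a graph $G$ with a source vertex $s$, under the following rules.
\begin{itemize}
\item In round $0$, the vertex $s$ catches fire.
\item Each round $t\geq 1$ begins with the firefighter, who may \emph{protect} one vertex that is not burning.
\item The round ends with the fire, which spreads to every unprotected neighbor of a burning vertex.
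\end{itemize}
Burning vertices stay burning, and protected vertices stay protected. The survey~\cite{FM} describes the many objectives that have been studied for this game.

Our subject is \sacs{} (\SACS{}), which asks whether a total of $k$ firefighters can cut the fire off from a prescribed set $C$ of vertices. One may think of $C$ as essential infrastructure, or as a vulnerable part of a population. The main theorem of Choudhari, Dasgupta, Misra and Ramanujan~\cite{CDMR} is that \SACS{} is FPT in $k$, with running time $k^{O(k^3)}nm^2$.

\medskip\noindent\textbf{Our Contributions and Methodology.}
We give an elementary proof of that theorem, which also lowers the running time to $O(k^{2k+1}(n+m))$.

The proof in~\cite{CDMR} passes to a more general problem and slices the graph along a tight separator sequence, built from important separators. It guesses how the rounds are shared among the slices, and what happens to each separator vertex and when. Gadgets enforce these guesses in the recursive instances, whose strategies are then merged.

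Our algorithm is a bounded search tree whose only state is a set $F$ of vertices chosen for protection. Call a vertex \emph{near} if the fire can reach it in fewer than $k$ steps without passing through $F$. If the vertices of $F$ cannot all be protected in time, then one of the short paths leading to them must be cut. If they can, we try to complete $F$ to a separator using vertices that are not near, for which timing is irrelevant. When this fails, Menger's theorem gives more paths to $C$ than we have firefighters left, and these paths share no protectable vertex that is not near. We reroute each of them along a shortest path to its last near vertex. Once again, one of a few short paths must be cut, and we branch on their vertices.

\medskip\noindent\textbf{Related Work.}
Saving a prescribed set is NP-hard already on trees of maximum degree three~\cite{KM}. The number of firefighters needed per round has been studied through approximation algorithms~\cite{ACHS,CC}. The parameterized study of Firefighting began with Cai, Verbin and Yang~\cite{CVY}. For \SACS{} on general graphs, we know of no earlier FPT algorithm other than that of~\cite{CDMR}.

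Three of our ingredients have appeared before. First, the description of valid strategies by distances (Lemma~\ref{lem:timely}) is essentially in Leung~\cite{Leung} and in Cygan, Fomin and van Leeuwen~\cite{CFL}; we include a proof. Leung also uses the $O(k^2)$ vertices on shortest paths to a solution, in the analysis of an algorithm for graphs of bounded degree. Second, the preprocessing in~\cite{CDMR} uses the fact that a small separator at distance at least $k$ from $s$ can be protected in any order. Third, branching on the vertices of a short path is the standard approach to length-bounded cuts; see Golovach and Thilikos~\cite{GT}. What we add is the rerouting argument of Lemma~\ref{lem:hit}, which makes such branching sufficient although the paths from $s$ to $C$ may be arbitrarily long.

\section{Preliminaries}

Throughout, $G=(V,E)$ has $n$ vertices and $m$ edges, $s\in V$ is the source, and $C\subseteq V\setminus\{s\}$ is the critical set. We write $A:=V\setminus(C\cup\{s\})$ for the set of vertices available for protection.

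\paragraph{Graphs, Separators and Menger's Theorem.}
The length of a path is its number of edges. A set \emph{meets} a path or walk if it contains one of its vertices, possibly an end. An \emph{$s$--$C$ separator} is a subset of $A$ that meets every path, and hence every walk, from $s$ to a vertex of $C$. The graph obtained by deleting a vertex set $F$ is denoted by $G\setminus F$.

We use Menger's theorem in the following standard algorithmic form.

\begin{lemma}[Menger; Ford and Fulkerson~\cite{FF}]\label{lem:menger}
Let $H$ be a graph with at most $n$ vertices and $m$ edges, let $s\in V(H)$ and $T,D\subseteq V(H)\setminus\{s\}$, and let $p\geq 0$ be an integer. In time $O((p+1)(n+m))$ one can find either
\begin{enumerate}
\item[(a)] a set $Z\subseteq D$ with $|Z|\leq p$ that meets every path from $s$ to $T$, or
\item[(b)] paths $Q_0,\dots,Q_p$ from $s$ to $T$, not necessarily distinct, such that each vertex of $D$ lies on $Q_i$ for at most one index $i$.
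\end{enumerate}
\end{lemma}

This is the max-flow min-cut theorem for the network in which $T$ is joined to a new sink, the vertices of $D$ have capacity one, and all other capacities are infinite. At most $p+1$ searches for an augmenting path give either the cut in~(a) or an integral flow of value $p+1$, which contains the paths in~(b).

\paragraph{Saving a Critical Set.}
Our round $t$ consists of the time steps $2t-1$ and $2t$ of~\cite{CDMR}.

\begin{definition}[Strategies]
A \emph{$k$-step strategy} protects at most one vertex in each of the rounds $1,\dots,k$, and none afterwards. It is \emph{valid} if it never selects a burning vertex. It \emph{saves $C$} if the vertices that it protects form an $s$--$C$ separator.
\end{definition}

\begin{framed}
\noindent\sacs{} (\SACS{})\hfill Parameter: $k$\\[3pt]
\begin{tabular}{@{}rl}
Input: & A graph $G$, a source $s$, a critical set $C$ and an integer $k$.\\
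Question: & Does some valid $k$-step strategy save $C$?
\end{tabular}
\end{framed}

We assume $k\geq 1$, since the case $k=0$ is a reachability test. The definition of validity in~\cite{CDMR} also asks that the fire be unable to spread after round $k$, although the generalized problem solved there omits this condition. We prove the theorem under both readings: without the condition in Section~\ref{sec:main}, and with it in Section~\ref{sec:stop}.\footnote{A strategy in~\cite{CDMR} is a function on $\{1,\dots,k\}$, so it has no idle rounds. This changes nothing under either reading. The strategies that we construct are idle only at the end, where they can repeat their last move. If the empty strategy works, then so does protecting a vertex of $A$ farthest from $s$. Instances with $A=\emptyset$ are trivial.}

\section{The Parameterized Complexity of Saving a Critical Set}\label{sec:main}

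We first replace strategies by sets of vertices, and then search for a suitable set.

\subsection{From Strategies to Sets}

For $F\subseteq A$ and $v\in V$, let $d_F(v)$ be the least length of a path from $s$ to $v$ with no \emph{internal} vertex in $F$, or $\infty$ if there is none. Note that $F\subseteq S$ implies $d_F(v)\leq d_S(v)$.

\begin{definition}[Timely Sets and Solutions]
A set $F\subseteq A$ is \emph{timely} if, for every integer $t\geq 0$, at most $t$ vertices $v\in F$ satisfy $d_F(v)\leq t$. A \emph{solution} is a timely $s$--$C$ separator of size at most $k$.
\end{definition}

\begin{lemma}\label{lem:timely}
A set $S\subseteq A$ with $|S|\leq k$ is the set of vertices protected by some valid $k$-step strategy if and only if it is timely. Hence \SACS{} asks whether a solution exists.
\end{lemma}

\begin{proof}
Suppose that a valid strategy protects exactly $S$, and let $v\in S$ have $d_S(v)\leq t$. The internal vertices of a path witnessing this are never protected, so $v$ has a burning neighbor by the end of round $t-1$. Thus $v$ must be protected in one of the first $t$ rounds, and there are at most $t$ such vertices.

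Conversely, let $S$ be timely, and list it as $v_1,\dots,v_r$ in nondecreasing order of $d_S$. Then $d_S(v_i)\geq i$, as otherwise $i$ vertices of $S$ would have $d_S\leq i-1$. In round $i$, protect $v_i$ unless it is burning. It suffices to show that no vertex of $S$ ever burns. Otherwise, let $v_i$ be one that catches fire earliest, say in round $t$. The fire reached it along a path of length at most $t$ whose internal vertices burned earlier, and so lie outside $S$. Hence $t\geq d_S(v_i)\geq i$. But then $v_i$ was not burning at the start of round $i$ and was protected, a contradiction.
\end{proof}

\subsection{The FPT Algorithm}

The procedure $\Solve(F)$ receives a set $F\subseteq A$ with $|F|\leq k$, which need not be timely. The initial call is $\Solve(\emptyset)$, and $G$, $s$, $C$ and $k$ stay fixed throughout.

\paragraph{Phase 0 --- Distances.}
Compute $d_F$ by a breadth-first search from $s$ that does not continue past vertices of $F$. Call $v$ \emph{near} if $d_F(v)<k$, and \emph{far} otherwise. For near $v$, let $P_v$ be the path from $s$ to $v$ found by the search. It has length $d_F(v)\leq k-1$ and no internal vertex in $F$.

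\paragraph{Phase 1 --- Completion.}
We either finish or select a set $X$ of near vertices.
\begin{itemize}
\item If $F$ is not timely, let $X$ be the set of near vertices of $F$.
\item If $F$ is timely, apply Lemma~\ref{lem:menger} with
\begin{equation}\label{eq:flow}
H=G\setminus F,\qquad T=C,\qquad D=\{v\in A\setminus F: v\text{ is far}\},\qquad p=k-|F|.
\end{equation}
In outcome~(a), return $F\cup Z$. In outcome~(b), let $x_i$ be the last near vertex of $Q_i$, which exists because $s$ is near, and let $X=\{x_0,\dots,x_p\}$.
\end{itemize}

\paragraph{Phase 2 --- Branching.}
Let
\[
U:=(A\setminus F)\cap\bigcup_{x\in X}V(P_x).
\]
If $|F|<k$, call $\Solve(F\cup\{u\})$ for each $u\in U$. If one of these calls returns a set, return that set. Otherwise, or if $|F|=k$, return \NO{}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
Compute $d_F$ and the paths $P_v$\;
\eIf{$F$ is not timely}{$X\gets$ the near vertices of $F$\;}{
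Apply Lemma~\ref{lem:menger} to the data in~\eqref{eq:flow}\;
\lIf{it gives a set $Z$}{\Return{$F\cup Z$}}
$X\gets$ the last near vertices of $Q_0,\dots,Q_p$\;}
\If{$|F|<k$}{
\ForEach{$u\in A\setminus F$ that lies on some $P_x$ with $x\in X$}{
\lIf{$\Solve(F\cup\{u\})$ returns a set $S$}{\Return{$S$}}}}
\Return{\NO}\;
\caption{$\Solve(F)$}
\end{algorithm}

\subsubsection*{Correctness of the Algorithm}

We begin with the sets that the algorithm outputs.

\begin{lemma}\label{lem:sound}
A set $S=F\cup Z$ returned in Phase~1 is a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:menger}(a), $S$ is an $s$--$C$ separator of size at most $k$. In particular, the condition for timeliness holds for $t\geq k$. Let $t<k$, and let $v\in S$ have $d_S(v)\leq t$. Then $d_F(v)\leq t$, so $v$ is near. All vertices of $Z$ are far, so $v\in F$. Since $F$ is timely, there are at most $t$ such vertices $v$.
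\end{proof}

The next lemma justifies the branching and is the heart of the proof.

\begin{lemma}\label{lem:hit}
If $\Solve(F)$ reaches Phase~2, then every solution $S\supseteq F$ contains a vertex of $U$.
\end{lemma}

\begin{proof}
Suppose that $S\cap U=\emptyset$. Since $S\subseteq A$, this means that
\begin{equation}\label{eq:avoid}
S\cap V(P_x)\subseteq F\quad\text{for every }x\in X.
\end{equation}

Assume first that $F$ is not timely. Then, for some $t$, more than $t$ vertices $v\in F$ have $d_F(v)\leq t$. As $t<|F|\leq k$, each such $v$ is near and so belongs to $X$. By~\eqref{eq:avoid}, the path $P_v$ has no internal vertex in $S$, whence $d_S(v)\leq t$. Thus $S$ is not timely, a contradiction.

Assume now that $F$ is timely, and fix $i\in\{0,\dots,p\}$. The path $Q_i$ lies in $G\setminus F$, so $x_i\notin F$. Hence $P_{x_i}$ avoids $F$, and by~\eqref{eq:avoid} it avoids $S$. Following $P_{x_i}$ and then the part of $Q_i$ after $x_i$ gives a walk from $s$ to $T$, which $S$ must meet. So $S$ contains a vertex $z_i$ that lies on $Q_i$ strictly after $x_i$. This vertex is in $A\setminus F$, and it is far by the choice of $x_i$. Thus $z_i\in D$. By Lemma~\ref{lem:menger}(b), the vertices $z_0,\dots,z_p$ are distinct. Therefore $|S|\geq |F|+p+1=k+1$, a contradiction.
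\end{proof}

Correctness follows at once. Every set returned by the algorithm originates in Phase~1, and so is a solution by Lemma~\ref{lem:sound}. Conversely, fix a solution $S$. We show by induction on $|S\setminus F|$ that $\Solve(F)$ returns a set whenever $F\subseteq S$. If the call does not do so in Phase~1, then Lemma~\ref{lem:hit} gives a vertex $u\in U\cap S$. Since $u\notin F$, we have $|F|<|S|\leq k$. By induction $\Solve(F\cup\{u\})$ returns a set, and hence so does $\Solve(F)$.

\subsubsection*{Running Time Analysis}

In both cases of Phase~1 we have $|X|\leq k+1$, and each $P_x$ has at most $k-1$ vertices besides $s$. So $|U|\leq k^2-1$. The recursion has depth at most $k$, and the number of calls is therefore at most
\[
\sum_{j=0}^{k}(k^2-1)^j\;\leq\;\sum_{j=0}^{k}\binom{k}{j}(k^2-1)^j\;=\;k^{2k}.
\]
A call performs one breadth-first search, tests timeliness by counting, applies Lemma~\ref{lem:menger} at most once, and reads off $O(k)$ paths. This takes time $O(k(n+m))$. Together with Lemma~\ref{lem:timely}, whose proof turns a solution into a strategy, we obtain the main theorem.

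\begin{theorem}\label{thm:main}
\SACS{} can be solved in time $O(k^{2k+1}(n+m))$, and in particular it is FPT. A valid $k$-step strategy saving $C$, if there is one, is found within the same time.
\end{theorem}

\section{Stopping the Fire within \texorpdfstring{$k$}{k} Rounds}\label{sec:stop}

We now impose the additional condition from the definition in~\cite{CDMR}. Only the target set of the flow computation changes.

\begin{theorem}\label{thm:stop}
Theorem~\ref{thm:main} remains true if the strategy must also leave the fire unable to spread after round $k$.
\end{theorem}

\begin{proof}
If a valid strategy protects exactly $S$, then a vertex $v\notin S$ catches fire in round $d_S(v)$, or never if $d_S(v)=\infty$. By Lemma~\ref{lem:timely}, we thus seek a solution $S$ such that
\begin{equation}\label{eq:stop}
\text{no vertex } v\notin S \text{ has } k<d_S(v)<\infty.
\end{equation}
Run the same algorithm with $T=C\cup\{v\in V\setminus F: d_F(v)>k\}$ in~\eqref{eq:flow}. It suffices to verify Lemmas~\ref{lem:sound} and~\ref{lem:hit} for solutions satisfying~\eqref{eq:stop}.

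A set $S=F\cup Z$ returned in Phase~1 is a solution as before, because $C\subseteq T$. Let $v\notin S$ have $d_S(v)<\infty$. Some path from $s$ to $v$ avoids $F\cup Z$, so $v\notin T$ and hence $d_F(v)\leq k$. The internal vertices of a path witnessing this inequality are near, and so lie outside $Z$. Thus $d_S(v)\leq k$, which proves~\eqref{eq:stop}.

The proof of Lemma~\ref{lem:hit} uses $T$ only through the fact that $S$ meets every walk from $s$ to $T$. This still holds for a solution $S\supseteq F$ satisfying~\eqref{eq:stop}. Indeed, if a walk from $s$ to $v\in T\setminus C$ avoided $S$, then $v\notin S$ and $k<d_F(v)\leq d_S(v)<\infty$.
\end{proof}

\section{Summary and Conclusions}

We have derived the fixed-parameter tractability of \SACS{} from a single branching rule, justified by Menger's theorem. The resulting algorithm is linear in the size of the graph, and its dependence on the parameter is $k^{O(k)}$ in place of $k^{O(k^3)}$. The proofs traverse paths only in the direction away from $s$, and they use nothing about $A$ except that $s\notin A$. They therefore hold unchanged for directed graphs, and for any prescribed set $A\subseteq V\setminus\{s\}$ of protectable vertices, including one that contains critical vertices. On trees, the problem can be solved in time $4^kn^{O(1)}$~\cite{CDMR}. We do not know whether time $2^{O(k)}n^{O(1)}$ is attainable on general graphs.

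\begin{thebibliography}{99}

\bibitem{ACHS}
E.~Anshelevich, D.~Chakrabarty, A.~Hate and C.~Swamy.
Approximability of the firefighter problem: computing cuts over time.
\emph{Algorithmica} 62:520--536, 2012.

\bibitem{CVY}
L.~Cai, E.~Verbin and L.~Yang.
Firefighting on trees: $(1-1/e)$-approximation, fixed parameter tractability and a subexponential algorithm.
In \emph{ISAAC 2008}, LNCS 5369.

\bibitem{CC}
P.~Chalermsook and J.~Chuzhoy.
Resource minimization for fire containment.
In \emph{SODA 2010}.

\bibitem{CDMR}
J.~Choudhari, A.~Dasgupta, N.~Misra and M.~S.~Ramanujan.
Saving critical nodes with firefighters is FPT.
In \emph{ICALP 2017}, LIPIcs 80, article 135.
We refer to the version arXiv:1705.10923.

\bibitem{CFL}
M.~Cygan, F.~V.~Fomin and E.~J.~van Leeuwen.
Parameterized complexity of firefighting revisited.
In \emph{IPEC 2011}. arXiv:1109.4729.

\bibitem{FM}
S.~Finbow and G.~MacGillivray.
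The firefighter problem: a survey of results, directions and questions.
\emph{Australasian Journal of Combinatorics} 43:57--77, 2009.

\bibitem{FF}
L.~R.~Ford, Jr.\ and D.~R.~Fulkerson.
\emph{Flows in Networks}.
Princeton University Press, 1962.

\bibitem{GT}
P.~A.~Golovach and D.~M.~Thilikos.
Paths of bounded length and their cuts: parameterized complexity and algorithms.
\emph{Discrete Optimization} 8:72--86, 2011.

\bibitem{Hartnell}
B.~Hartnell.
Firefighter! An application of domination.
Presented at the 25th Manitoba Conference on Combinatorial Mathematics and Computing, 1995.

\bibitem{KM}
A.~King and G.~MacGillivray.
The firefighter problem for cubic graphs.
\emph{Discrete Mathematics} 310:614--621, 2010.

\bibitem{Leung}
M.~L.~Leung.
Fixed parameter tractable algorithm for firefighting problem.
arXiv:1104.1044, 2011.

\end{thebibliography}

\end{document}
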